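\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}\renewcommand{\d}{\,{\rm d}}
\newcommand{\e}{{\rm e}}\newcommand{\eps}{\varepsilon}\newcommand{\1}{\mathbf 1}
\newcommand{\cB}{\mathcal B}\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}\newcommand{\cI}{\mathcal I}\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}\newcommand{\cM}{\mathcal M}\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}\newcommand{\cT}{\mathcal T}\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}\newcommand{\cZ}{\mathcal Z}
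\newcommand{\ba}{\mathbf a}\newcommand{\bg}{\mathbf g}
\newcommand{\rd}{\rho^{\rm(d)}}\newcommand{\rr}{\rho^{\rm(r)}}

\begin{document}

\title[Precise exponential moments of self-intersection local times]{Self-intersection local times of random walks:\\ Precise exponential moments in subcritical dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\ell_t$ be the local times of a continuous-time simple random walk on $\Z^d$, and let $p>1$ be real with $p(d-2)<d$. The leading term of $\log\E\exp\{\theta\|\ell_t\|_p\}$ is known from work of Becker and K\"onig, Laurent, and Castell, Laurent and M\'elot. We study the expectation itself, and express it through a renormalised variational formula and a Fredholm determinant. The error bound is uniform over the whole range of vanishing $\theta$ in which the leading term was identified, and it also covers small fixed $\theta$. For $d\le3$ the relative error tends to zero throughout this range. For $d=4$ it does so outside a polylogarithmic window at the end of the range, and for $d\ge5$ once $t$ exceeds a power of $1/\theta$. In every dimension $d\ge 2$ we also obtain an explicit second-order term.
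\end{abstract}

\maketitle

\section{Introduction}

In this paper we go beyond the logarithmic scale in the asymptotics of exponential moments of self-intersection local times. In subcritical dimensions, a walk that is rewarded for its self-intersections spends all its time in a small region. The logarithmic asymptotics measure the cost of the optimal profile of the local times in that region. They do not see the fluctuations around the profile.

In dimensions $d\ge2$ these fluctuations are rough, and their contribution diverges as the region grows. The classical Laplace method therefore does not apply. We construct instead an approximate martingale from a variational problem in which the $p$-th power is replaced by the $p$-th moment of a compound Poisson variable. This replacement cancels the leading divergence exactly.

\subsection{Self-intersection local time}

Let $(S_t)_{t\ge0}$ be the walk on $\Z^d$ that starts at the origin and jumps to each neighbour at rate $\frac12$. Put
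\[
\ell_t(x)=\int_0^t\1_{\{S_r=x\}}\d r,\qquad Z(t,\theta)=\E\big(\e^{\theta\|\ell_t\|_p}\big).
\]
We fix $p>1$, write $q=p/(p-1)$, and assume throughout that $\lambda=1-d/(2q)$ is positive. This is the subcritical case $d(p-1)<2p$. The relevant variational formulas are
\begin{align*}
\rd(\theta)&=\sup\{\theta\|\mu\|_p-J(\mu)\colon \mu\text{ a probability on }\Z^d\},\\
\rho&=\sup\{\|g^2\|_p-\tfrac12\|\nabla g\|_2^2\colon g\in H^1(\R^d),\ \|g\|_2=1\},
\end{align*}
where $J(\mu)=\frac12\sum(\sqrt{\mu(x)}-\sqrt{\mu(y)})^2$, summed over the edges $\{x,y\}$. The nonnegative maximisers for $\rho$ are the translates $Q_z=Q(\cdot-z)$ of one smooth, radially decreasing, exponentially decaying function $Q$ \cite{We83,Kw89}.

We use the scales
\[
h=\theta^{1/(2\lambda)},\qquad N=th^2,\qquad \gamma=\int_0^\infty\e^{-\rho h^2s}\,\P(S_s=0)\d s,\qquad G=h^{2-d}\gamma,\qquad\eps=\frac GN.
\]
The optimal region has diameter $1/h$. The number $\eps=\gamma/(th^d)$ compares the local time gained in one passage through a site with the total local time there.

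Becker and K\"onig \cite{BK12} proved that $\log Z\sim t\rd(\theta)$ for fixed $\theta$, and that
\begin{equation}\label{known}
\log Z(t,\theta)\sim\rho N
\end{equation}
if $1\ll h^{-d-2}\ll t/\log t$ and $d(p-1)<2$. By the work of Laurent \cite{La12} and of Castell, Laurent and M\'elot \cite{CLM14}, \eqref{known} holds for all subcritical $p$ whenever $h\to0$ and $\eps\to0$. We call this the \emph{squeezing range}.

\subsection{Main results}

Let
\[
\phi(u)=\e^{-u}\sum_{k\ge1}\frac{u^k}{k!}\,\frac{\Gamma(k+p)}{\Gamma(k)}
\]
be the $p$-th moment of a sum of Poisson$(u)$ many standard exponential variables. The renormalised version of $\rd(\theta)$ is
\[
\rr(t,\theta)=\sup_\mu\Big\{\frac{\theta\gamma}t\Big(\sum_x\phi\big(t\mu(x)/\gamma\big)\Big)^{1/p}-J(\mu)\Big\}.
\]

We also need a version that records the centre of the profile. On the lattice $h\Z^d$, integrals, norms and kernels refer to $h^d$ times counting measure. Let $A$ be the generator of $X_s=hS_{s/h^2}$, and let $\cE(g)=-\langle g,Ag\rangle$. For $z\in\R^d$ put
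\[
\zeta_z(x)=(x-z)\e^{-|x-z|^2},\qquad m_z(\mu)=\int\zeta_z\,\mu\in\R^d,\qquad \cJ_z(\mu)=\det\int(\nabla\zeta_z)\,\mu .
\]
With a small constant $\delta_0=\delta_0(d,p)$, define
\begin{equation}\label{rhoz}
\rho_z(\eps)=\max\Big\{\Big(\int\eps^p\phi(g^2/\eps)\Big)^{1/p}-\tfrac12|m_z(g^2)|^2-\cE(g)\Big\},
\end{equation}
the maximum being over $g\ge0$ on $h\Z^d$ with $\|g\|_2=1$ and $\|g^2-Q_z^2\|_p\le\delta_0$. For $\eps=0$ the first term is read as $\|g^2\|_p$. The maximiser is unique by Lemma~\ref{lem-sol}; for $\eps=0$ we call it $g_z$. Write
\[
V_g=\Big(\frac{g^2}{\|g^2\|_p}\Big)^{p-1},\qquad
\cB_g=2(p-1)\Big(V_g-\frac{V_gg\otimes V_gg}{\|g^2\|_p}\Big)-2\sum_{i=1}^d\zeta_z^ig\otimes\zeta^i_zg .
\]
The Euler--Lagrange equation for $g_z$ is $H_zg_z=0$, where $H_z=\Lambda_z-A-V_{g_z}+m_z(g_z^2)\cdot\zeta_z$ and $\Lambda_z\in\R$. Let $H_z^{-1}$ be the inverse on $g_z^\perp$, extended by zero, and put
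\begin{equation}\label{Kz}
K_z=\frac{\cJ_z(g_z^2)}{(2\pi)^{d/2}}\Big(\int g_z\Big)^2\det\big(1-H_z^{-1}\cB_{g_z}\big)^{-1/2}\exp\Big\{-(p-1)G\int V_{g_z}\Big\}.
\end{equation}
This depends on $\theta$ but not on $t$. Finally, let $\Sigma=1$ if $d\le3$, $\Sigma=\log(1/h)$ if $d=4$, and $\Sigma=h^{4-d}$ if $d\ge5$.

\begin{theorem}[Precise exponential moments]\label{main}
Let $d\ge1$ and $p>1$ with $d(p-1)<2p$. There are $\kappa,\theta_0,\eps_0>0$, depending only on $d$ and $p$, such that the following holds.
\begin{itemize}
\item[(i)] Uniformly in $\theta\le\theta_0$ and in all $t$ with $\eps\le\eps_0$, we have $\log K_z=O(\Sigma)$ and
\begin{equation}\label{main1}
Z(t,\theta)=\e^{O(\Sigma\eps^\kappa)}\,N^{d/2}\int_{[0,1]^d}K_{hy}\,\e^{N\rho_{hy}(\eps)}\d y.
\end{equation}
\item[(ii)] Let $t\to\infty$, and let $\theta=\theta_t$ satisfy $\eps\to0$ and $\theta_t\le t^{-c}$ for some $c>0$.
\begin{itemize}
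\item[(a)] With $K(\theta)=\int_{[0,1]^d}K_{hy}\d y$,
\[
Z(t,\theta)=K(\theta)\,N^{d/2}\exp\big\{t\rr(t,\theta)+O(\Sigma\eps^\kappa)\big\}.
\]
\item[(b)] If $d\le3$, then, with the constant $C_{d,p}\in(0,\infty)$ given in \eqref{Cdp},
\[
Z(t,\theta)\sim C_{d,p}\,\big(t\theta^{1/\lambda}\big)^{d/2}\,\e^{t\rr(t,\theta)}.
\]
\item[(c)] With $c_{d,p}=(p-1)\int_{\R^d}V_Q$, we have $t\rr(t,\theta)=t\rd(\theta)+(c_{d,p}+o(1))G$. Hence, for every $d\ge2$,
\begin{equation}\label{second}
\log Z(t,\theta)=t\rd(\theta)+(c_{d,p}+o(1))\,G+\tfrac d2\log N .
\end{equation}
\end{itemize}
\end{itemize}
\end{theorem}

Section~\ref{sec-heur} explains the idea, and Section~\ref{sec-proof} contains the proof.

\subsection{Remarks}

\begin{remark}[Range of validity]
The error $o(N)$ in \eqref{known} is replaced by $O(\Sigma\eps^\kappa)$. Thus \eqref{main1} gives $Z$ up to a factor $1+o(1)$ in the following cases:
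\begin{itemize}
\item in every dimension, for fixed $\theta\le\theta_0$;
\item for $d\le3$, in the whole squeezing range;
\item for $d=4$, if $h^{-4}\le t(\log t)^{-2/\kappa}$, which includes all vanishing scales of \cite{BK12};
\item for $d\ge5$, if $t\gg h^{-d-(d-4)/\kappa}$.
\end{itemize}
In the rest of the squeezing range for $d\ge4$ we determine $\log Z$ up to $o(\Sigma)$, but not up to $o(1)$. We do not treat large fixed $\theta$, and we have not optimised $\kappa$. The condition $\theta_t\le t^{-c}$ in (ii) only serves to make the dependence of $\rho_{hy}(\eps)$ on $y$ negligible.\hfill$\Diamond$
\end{remark}

\begin{remark}[The second-order term]
As $h\to0$, we have $G\sim\pi^{-1}\log(1/h)$ for $d=2$ and $G\sim h^{2-d}\,\E\ell_\infty(0)$ for $d\ge3$. So, by \eqref{second}, the ratio $Z/\e^{t\rd(\theta)}$ is polynomial in the plane and stretched exponential in higher dimensions.\hfill$\Diamond$
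\end{remark}

\begin{remark}[The constant in one dimension]
Let $d=1$ and $\nu=1/(p-1)$, and let $\mathrm B$ be the Beta function. Under the assumptions of (ii),
\[
Z(t,\theta)\sim\sqrt{\frac{4\rho\,\nu(\nu+1)}{\pi(2\nu+1)}}\;\frac{\mathrm B(\nu/2,1/2)^2}{\mathrm B(\nu,1/2)}\;\sqrt N\,\e^{t\rd(\theta)}.
\]
Indeed, $G$ now converges, and the last factor of \eqref{Kz} cancels against (ii)(c). By Section~\ref{sec-ii}, the determinant converges to its analogue on $\R$. There $Q$ is a multiple of $\cosh^{-\nu}(kx)$ with $k\nu=\sqrt{2\rho}$, and $H$ is a P\"oschl--Teller operator. Without the $\zeta$-term, $H^{-1}\cB_Q$ has the eigenvalues $\beta_j=2(\nu+1)/(j(j+2\nu+1))$, $j\ge1$. We have $\prod_{j\ge2}(1-\beta_j)=1/(2\nu+3)$. The $\zeta$-term replaces the factor $1-\beta_1=0$ by $\cJ_0(Q^2)^2/(2\langle Q',HQ'\rangle)$. It remains to insert $\langle Q',HQ'\rangle=2k^4\nu^3(\nu+1)/((2\nu+1)(2\nu+3))$.\hfill$\Diamond$
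\end{remark}

\begin{remark}[Shape of the local times]
Weight the walk by $\e^{\theta\|\ell_t\|_p}$. In the squeezing range, Lemma~\ref{lem-loc}(a) shows that the $L^p$-distance between the rescaled local times and the set of translates of $Q^2$ tends to zero in probability. This is the picture described informally in \cite{BK12}.\hfill$\Diamond$
\end{remark}

\subsection{Literature remarks}

Chen's monograph \cite{Ch10} covers the logarithmic theory before \cite{BK12}, including the case $d=1$ and the case $p=2$ with $d\in\{2,3\}$. The upper bound in \cite{BK12} rests on an estimate for the joint density of the local times. Those in \cite{La12,CLM14} rest on Eisenbaum's isomorphism, and \cite{CLM14} includes stable walks. Park \cite{Pa26} recently identified the limit shape of Brownian occupation measures given large self-intersections on the line, or large mutual intersections.

Asymptotics up to a factor $1+o(1)$, with a determinant as prefactor, are classical for a fixed smooth functional. See Bolthausen \cite{Bo87} for independent summands and manifolds of maxima, and Bolthausen, Deuschel and Tamura \cite{BDT95} for uniformly ergodic Markov processes. Here the process is not ergodic and the functional varies with $\theta$. For $p<2$ it is not twice differentiable, and for $d\ge2$ the trace of $H_z^{-1}\cB_{g_z}$ diverges as $h\to0$.

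Several ingredients come from elsewhere. Tilting a process according to the solution of a Hamilton--Jacobi equation is the WKB ansatz, used for importance sampling in \cite{DW04}. The treatment of translations is the collective-coordinate device of Faddeev and Popov. Lemma~\ref{lem-K} adapts Khasminskii's lemma, and Lemma~\ref{lem-I} uses the entropy method of \cite{DE97}. The compound Poisson law behind $\phi$ is the one-site occupation law of random interlacements \cite{Sz12}. The dependence of $\rho_z$ on $z$ is a Peierls--Nabarro barrier; for the cubic nonlinearity, such a barrier is shown to be exponentially small in \cite{JW16}.

\subsection{Heuristic derivation of Theorem~\ref{main}}\label{sec-heur}

Let $\delta_x=h^{-d}\1_{\{x\}}$, $L_s=\int_0^s\delta_{X_r}\d r$ and $a_s=L_s/N$. Then
\[
\theta\|\ell_t\|_p=N\|a_N\|_p.
\]
Suppose that at time $s$ the walk is at $x$ and has accumulated the profile $a$. In the remaining fraction $\tau=1-s/N$ of the time it should follow the profile $g^2$ that maximises $\|a+\tau g^2\|_p-\tau\cE(g)$. If $\Psi$ is the maximal value, then $\e^{N\Psi}g(x)$ should be nearly a martingale.

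However, by sitting at $x$ the walk changes $a(x)$, and so it changes $g(x)$. The response is proportional to a diagonal Green function $\cR(x,x)=G+O(\Sigma)$. This produces a total error of order $G$ in the exponent.

Now the future local time at a site is not deterministic. It consists of a Poisson number of passages, each contributing an exponential amount with mean $\eps$. If we average the $p$-th power over this law, then $\cR(x,x)$ is replaced by $\cR(x,x)-G$ in the error. What remains can be evaluated along the optimal trajectory, and it integrates to the last two factors of \eqref{Kz}. Fixing the centre gives the factor $(N/2\pi)^{d/2}\cJ_z$, and each end of the path gives a factor $\int g_z$.

\section{Proof of Theorem~\ref{main}}\label{sec-proof}

Sections~\ref{sec-apriori}--\ref{sec-loc} reduce the problem to a small neighbourhood of one optimal trajectory. Section~\ref{sec-mart} constructs the approximate martingale. Parts (i) and (ii) are proved in Sections~\ref{sec-i} and~\ref{sec-ii}.

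Throughout, $h$ and $\eps$ are sufficiently small. The positive constants $c,C,\kappa$ do not depend on $h,\eps,z$ and may change from line to line. Note that $c\le\Sigma\le CG$, so that $1/N\le C\eps$.

\subsection{A priori bounds}\label{sec-apriori}

Let $\|w\|_{H^1}^2=\|w\|_2^2+\cE(w)$, with dual space $H^{-1}$, and let $\|\cdot\|_*$ be the norm of $L^q+L^\infty$. The discrete Gagliardo--Nirenberg inequality reads $\|w\|_{2p}^2\le C\cE(w)^{1-\lambda}\|w\|_2^{2\lambda}$. It shows that multiplication by $W$ has norm at most $C\|W\|_*$ from $H^1$ to $H^{-1}$.

The transition density of $X$ satisfies the standard bound $p_s(x)\le C(s+h^2)^{-d/2}\e^{-c|x|/\sqrt{s+h^2}}$. Put $\cG=(\rho-A)^{-1}$, so that $\cG(x,x)=G$, and put $e_0=\max\{d-2,\frac1{4p}\}$, so that $pe_0<d$. Integration in $s$ gives, for $\alpha\ge\rho$,
\begin{equation}\label{green}
\|(\alpha-A)^{-1}W\|_\infty\le C\alpha^{-\lambda}\|W\|_*,\qquad \cG(x,y)\le C(|x-y|+h)^{-e_0}\e^{-c|x-y|}.
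\end{equation}
For fixed $0<b'<b''$, the moment generating function of $X$ and Doob's inequality give
\begin{equation}\label{displ}
\E_0\sup_{r\le s}\e^{b'|X_r|}\le C\e^{(b'')^2s/2}.
\end{equation}
We also note that, for $w\in L^2$ and $\|W\|_*\le C$,
\begin{equation}\label{reg}
(\rho-A)w=Ww+w'\quad\Longrightarrow\quad\|w\|_\infty\le C(\|w\|_2+\|w'\|_*).
\end{equation}
Indeed, $\cG(0,\cdot)$ is bounded in $L^1\cap L^{p'}$ for some $p'>p$. Hence $\|\cG(Ww)\|_\infty\le C\|w\|_n\le\frac12\|w\|_\infty+C\|w\|_2$ for a large finite $n$.

\begin{lemma}\label{lem-K}
Let $\vartheta\ge1$, $n>0$, $M\ge G$ and $\|W\|_*\le\vartheta$. Let $\sigma\le n$ be a stopping time with $\|L_\sigma\|_p\le M$. Then both $\E_x\e^{\langle W,L_n\rangle}$ and $\E_x\exp\{\vartheta M^{1-p}\|L_\sigma\|_p^p\}$ are at most $2\exp\{C\vartheta^{1/\lambda}n\}$.
\end{lemma}

\begin{proof}
For $\ell\ge0$ with $\|\ell\|_p\le M$, put
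\[
W_\ell=2p\vartheta(\ell/M+2p)^{p-1},\qquad\psi_\ell=1+2(\alpha-A)^{-1}W_\ell.
\]
By \eqref{green}, the choice $\alpha=C\vartheta^{1/\lambda}$ gives $1\le\psi_\ell\le2$. The derivative of $\psi_\ell(x)$ with respect to $\ell$ in the direction $\delta_x$ is at most $\frac{2G(p-1)}{2pM}W_\ell(x)\le W_\ell(x)$. Also $A\psi_\ell\le\alpha-2W_\ell$. Therefore
\[
\psi_{L_s}(X_s)\exp\int_0^s\big(\tfrac12W_{L_r}(X_r)-\alpha\big)\d r
\]
is a supermartingale up to time $\sigma$. Since $\int_0^\sigma\frac12W_{L_r}(X_r)\d r\ge\vartheta M^{1-p}\|L_\sigma\|_p^p$, the second bound follows. For the first, replace $W_\ell$ by $2|W|$.
\end{proof}

For a path $\ba=(a_s)_{s\le N}$ in $L^p$, put $\|\ba\|=\sup_s\|a_s\|_p$. A \emph{control} is a piecewise constant family $\bg=(g_s)_{s\le N}$ with $g_s\ge0$ and $\|g_s\|_2=1$. Put
\[
a^\bg_s=\frac1N\int_0^sg_r^2\d r,\qquad\cE(\bg)=\frac1N\int_0^N\cE(g_s)\d s,\qquad
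\cI(\ba)=\inf_\bg\big\{\cE(\bg)+K_*\|\ba-\ba^\bg\|\big\},
\]
where $K_*$ is a large constant chosen in Section~\ref{sec-loc}. For a single function $g$ we write $a^g_s=\frac sNg^2$. Inside expectations, $\ba$ is the path $(L_s/N)_{s\le N}$.

\begin{lemma}\label{lem-I}
We have $\E_x\e^{N\cI(\ba)}\le\e^{CN\eps^\kappa}$ and $\E_x\e^{2N\|a_N\|_p}\le\e^{CN}$.
\end{lemma}

\begin{proof}
Let $n\ge\max\{G,2\}$. Lemma~\ref{lem-K} with $M=ny$ and $\vartheta=cy^{\lambda/(1-\lambda)}$ gives $\P_x(\|L_n\|_p\ge ny)\le2\exp\{-cny^{1/(1-\lambda)}\}$ for $y\ge C$. Fix $1<p_1<\min\{p,2,\frac1{1-\lambda}\}$. Then
\begin{equation}\label{block1}
\E_x\exp\{n\|L_n/n\|_p^{p_1}\}\le\e^{Cn},
\end{equation}
and the case $n=N$ gives the second assertion.

Let $\|V\|_q\le K_*$, and let $\Lambda(V)\ge0$ be the top of the spectrum of $A+V$. We claim that
\begin{equation}\label{block2}
\E_x\e^{\langle V,L_n\rangle}\le Cn^d\e^{n\Lambda(V)}.
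\end{equation}
By Lemma~\ref{lem-K} and Cauchy--Schwarz, $\e^{A+V}$ is bounded from $L^2$ to $L^\infty$. This handles the paths with $|X_n-x|\le Cn$. The others contribute at most $1$, by Cauchy--Schwarz and \eqref{displ}.

Now let $k=\lceil\eps^{-1/2}\rceil$, $n=N/k$ and $Y_j=(L_{jn}-L_{(j-1)n})/n$. Let $\tilde\P$ have density proportional to $\e^{N\cI(\ba)}$, and let $\mathsf H$ be its entropy relative to $\P_x$. Then
\[
0\le\log\E_x\e^{N\cI}=N\tilde\E\cI-\mathsf H.
\]
Let $\mathsf H_j$ be the relative entropy of the $j$-th block, and $\mu_j$ the $\tilde\P$-mean of $Y_j$, both conditional on the earlier blocks. Thus $\mathsf H=\sum_j\tilde\E\mathsf H_j$. By the entropy inequality and \eqref{block2},
\[
\mathsf H_j+C\log n\ge n\sup_{\|V\|_q\le K_*}\{\langle V,\mu_j\rangle-\Lambda(V)\}=n\inf_{\|g\|_2=1}\{\cE(g)+K_*\|\mu_j-g^2\|_p\}.
\]
The equality is the minimax theorem, which applies since the ball is weakly compact and $\mu\mapsto\cE(\sqrt\mu)$ is convex. Consequently
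\[
N\cI\le\sum_j(\mathsf H_j+C\log n)+Cn\max_i\Big\|\sum_{j\le i}(Y_j-\mu_j)\Big\|_p+Cn\max_j\big(\|Y_j\|_p+\|\mu_j\|_p\big).
\]
Martingale differences $D_j$ in $L^p$ satisfy $\E\max_i\|\sum_{j\le i}D_j\|_p^{p_1}\le C\sum_j\E\|D_j\|_p^{p_1}$, by \cite{Pi75} and Doob's inequality. So the last two terms have $\tilde\P$-mean at most $Cn\,\mathsf s^{1/p_1}$, where $\mathsf s=\sum_j\tilde\E\|Y_j\|_p^{p_1}$.

By \eqref{block1} and the entropy inequality, $n\mathsf s\le\mathsf H+CN$. Also $\mathsf H\le N\tilde\E\cI\le CN+\frac12n\mathsf s$, because $\cI\le C+K_*\|a_N\|_p$. Hence $\mathsf s\le Ck$, and
$\log\E_x\e^{N\cI}\le Ck\log n+Cnk^{1/p_1}\le CN\eps^\kappa$.
\end{proof}

\subsection{The variational problems}

We use two known facts about $\R^d$. Nonnegative maximising sequences for $\rho$ converge to $Q$ in $H^1$ after translation \cite{Li84,Kw89}. The kernel of $L_+=\rho-\frac12\Delta-(2p-1)V_Q$ is spanned by $\partial_1Q,\dots,\partial_dQ$ \cite[Lemma~2.1]{CGNT07}. Since $Q$ is radially decreasing, $\int_{\R^d}(\nabla\zeta_0)Q^2=b\,\mathrm{Id}$ with some $b>0$.

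\begin{lemma}\label{lem-cont}
{\rm(a)} If $h\to0$, and $g\ge0$ is normalised with $\|g^2\|_p-\cE(g)\ge\rho-o(1)$, then $\inf_z\|g-Q_z\|_{H^1}\to0$. In particular, $h^{-2}\rd(\theta)\to\rho$.

{\rm(b)} For $\tau\in[0,1]$ let $\cK^*_\tau=\rho-A-V_{Q_z}-\tau\cB_{Q_z}$. Then $\langle w,\cK_\tau^*w\rangle+\langle w,Q_z\rangle^2\ge c\|w\|_{H^1}^2$.
\end{lemma}

\begin{proof}
As in \cite{BK12}, extend lattice functions affinely over the standard triangulation of the cubes; this preserves the energy. On bounded sets of $H^1$, the extension differs from the step function by $O(h)$ in $L^2$. Both are bounded in $L^n$ for some $n>2p$, so the difference also vanishes in $L^{2p}$. This gives (a).

For (b), consider first the forms on $\R^d$. The form $\cK_0^*$ is nonnegative with kernel $\R Q$. Without its $\zeta$-term, $\cK_1^*$ is half the Hessian of the nonnegative functional $\rho\|g\|_2^2+\frac12\|\nabla g\|_2^2-\|g^2\|_p$ at its zero $Q$, so it is nonnegative. A null vector $w$ satisfies $L_+w\in\R V_QQ=\R L_+Q$, and hence lies in the span of $Q$ and the $\partial_iQ$. The $\zeta$-term removes the $\partial_iQ$, since $b>0$. By convex combination, the form in (b) is strictly positive on $H^1(\R^d)\setminus\{0\}$ for all $\tau$.

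If (b) failed, there would be a sequence with $h\to0$ and $\|w_h\|_{H^1}=1$ along which the form is at most $o(1)$. Translate by $z$ and pass to a weak limit $w$. All terms except $\rho-A$ converge, so $w=0$ by lower semicontinuity. But then the form equals $\rho\|w_h\|_2^2+\cE(w_h)+o(1)$, a contradiction.
\end{proof}

We now renormalise the $p$-th power. For $u\ge0$, let $\xi_j$ be a sum of $\Pi+j$ independent exponential variables with mean $\eps$, where $\Pi$ is an independent Poisson variable with mean $u/\eps$. For $\eps=0$ put $\xi_j=u$. For $a\ge0$ define
\[
f(a,u)=\E(a+\xi_0)^p,\qquad v(a,u)=\E(a+\xi_1)^{p-1}.
\]
Then $f(a,0)=a^p$ and $f(0,u)=\eps^p\phi(u/\eps)$. Integration by parts gives
\begin{equation}\label{shift}
\partial_u\E\psi(\xi_j)=\eps^{-1}\E[\psi(\xi_{j+1})-\psi(\xi_j)]=\E\psi'(\xi_{j+1}).
\end{equation}
With subscripts denoting partial derivatives, this yields the key identities
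\begin{equation}\label{key}
f_u=pv,\qquad f_a=p(v-\eps v_a).
\end{equation}
It also gives $v_u=(p-1)\E(a+\xi_2)^{p-2}$. With $y=a+u+\eps$, we have
\begin{equation}\label{vest}
|v-y^{p-1}|\le C\eps y^{p-2},\qquad|v_a-(p-1)y^{p-2}|+|v_u-(p-1)y^{p-2}|\le C\eps y^{p-3}.
\end{equation}
To see this, scale to $\eps=1$. For bounded $y$ all terms are bounded, since $p-2>-1$. For large $y$ use Taylor's formula: $a+\xi_j$ has mean $y+O(1)$, its $n$-th absolute central moment is $O(y^{n/2})$, and it is below $y/2$ with probability at most $\e^{-cy}$.

From \eqref{vest} we get $v_a+v_u\le Cy^{p-2}$ and
\begin{equation}\label{vest2}
|v-(a+u)^{p-1}|+|uv_u-(p-1)u(a+u)^{p-2}|+\eps v_a\le C\eps^\kappa\big(1+(a+u)^{p-1}\big).
\end{equation}
The functions $(a+u)^{p-1}$ and $u(a+u)^{p-2}$ are homogeneous of degree $p-1$, and smooth on the quadrant away from the origin. Any such function $k$ satisfies, with $\kappa_0=\min\{1,p-1\}$,
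\begin{equation}\label{hoelder}
|k(x)-k(x')|\le C|x-x'|^{\kappa_0}(|x|+|x'|)^{p-1-\kappa_0}.
\end{equation}
So it defines a H\"older continuous map from bounded sets of $L^p_+\times L_+^p$ to $L^q$.

By periodicity we may take $z\in[0,h]^d$, and we write $\zeta=\zeta_z$. For lattice functions $a,u\ge0$ put
\[
P=\int f(a,u),\qquad\beta=P^{-1/q},\qquad m=m_z(a+u),\qquad F(a,u)=P^{1/p}-\tfrac12|m|^2.
\]
Write $F(a)=F(a,0)=\|a\|_p-\frac12|m_z(a)|^2$. If $\int u\le1$, then \eqref{key} and \eqref{vest2} give
\begin{equation}\label{Fest}
|F(a,u)-F(a+u)|\le C\eps^\kappa(1+\|a+u\|_p).
\end{equation}
The gradient and the Hessian of $F$ in $u$ are
\[
U=\beta v-m\cdot\zeta,\qquad B=\beta v_u-(p-1)\frac\beta P\,v\otimes v-\sum_i\zeta^i\otimes\zeta^i.
\]
For $\tau\in[0,1]$ we consider the system for $(g,\Lambda)$
\begin{equation}\label{EL}
\big(\Lambda-A-U(a,\tau g^2)\big)g=0,\qquad\tfrac12(\|g\|_2^2-1)=0.
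\end{equation}
From now on $u=\tau g^2$. The linearisation of \eqref{EL} is $\cM(w,l)=(\cK w+lg,\langle g,w\rangle)$, where
\[
\cK=\Lambda-A-U-2\tau gBg=\rho-A-W+\cF,\qquad W=U+2\beta uv_u+\rho-\Lambda,
\]
and $\cF$ is a combination of $vg\otimes vg$ and the $\zeta^ig\otimes\zeta^ig$. Fix $0<b_-<\sqrt{2\rho}<b_+$ with $(3-2p)b_+<b_-$.

\begin{lemma}\label{lem-sol}
If $\delta_0$ is small, there is $\delta_1\in(0,\delta_0/3)$ such that the following holds for small $h$ and small $\eps\ge0$. Let $\tau\in[0,1]$ and $a\ge0$ with $\|a-(1-\tau)Q_z^2\|_p\le\delta_1$.

{\rm(a)} The system \eqref{EL} has a unique solution in a fixed small $H^1\times\R$-neighbourhood of $(Q_z,\rho)$. If $\eps>0$, it is continuously differentiable in $\tau$ and in each $a(x)$. The forms of $\cK$ and $\Lambda-A-U$ are at least $c\|w\|_{H^1}^2$ on $g^\perp$, and
\begin{equation}\label{decay}
c\,\e^{-b_+|x|}\le g(x)\le C\e^{-c|x|}.
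\end{equation}

{\rm(b)} For $(\tau,a)=(1,0)$, the solution $g$ is the maximiser in \eqref{rhoz}. Any competitor $g'$ falls short of the maximum by at least $c\|g'-g\|_{H^1}^2$. As $h,\eps\to0$, we have $g-Q_z\to0$ in $H^1$ and in $L^\infty$.

{\rm(c)} Put $\bar g=g_z$ and $\bar a=(1-\tau)\bar g^2$. For $a=\bar a$ and $\eps=0$ the solution is $\bar g$, and we mark all quantities belonging to this case by a bar. Let $\eps\le\delta\le\delta_1$ and $\|a-\bar a\|_p\le\delta$. Put $Y=1+(|a-\bar a|/\delta)^{p-1}$, so that $\|Y\|_*\le2$. Then
\begin{gather*}
\|g-\bar g\|_{H^1}+\|g-\bar g\|_\infty+|\Lambda-\bar\Lambda|+|P-\bar P|\le C\delta^\kappa,\\
|v-\bar v|+|U-\bar U|+|W-\bar W|+\eps v_a\le C\delta^\kappa Y.
\end{gather*}
\end{lemma}

\begin{proof}
Suppose that $g$ is close to $Q_z$ in $L^2\cap L^{2p}$, and that $|\Lambda-\rho|,\delta_1,h,\eps$ are small. By \eqref{vest2} and \eqref{hoelder}, $\cK$ and $\Lambda-A-U$ are then close to $\cK_\tau^*$ and $\cK_0^*$ as maps $H^1\to H^{-1}$. Lemma~\ref{lem-cont}(b) gives coercivity on $g^\perp$, so $\cM$ has a uniformly bounded inverse. The pair $(Q_z,\rho)$ solves \eqref{EL} up to an error that vanishes with $\delta_1,h,\eps$. The contraction principle gives a unique solution, whose distance from any approximate solution in the neighbourhood is at most $C$ times the error of the latter. Differentiability follows from the implicit function theorem. By coercivity, $g$ is the ground state of $A+U$, so it is positive. It is bounded by \eqref{reg}.

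We have $g=\cG((U+\rho-\Lambda)g)$, and this potential has small $\|\cdot\|_*$-norm outside a large ball. For $\omega_n=\min\{\e^{c|x|},n\}$, \eqref{green} therefore gives $\|\omega_ng\|_\infty\le C+\frac12\|\omega_ng\|_\infty$. This is the upper bound in \eqref{decay}.

For the lower bound, note that $(\Lambda'-A)g\ge0$ with $\Lambda'=\Lambda+C|m|<b_+^2/2-c$. Hence $g\ge c\,\e^Ag$, which is bounded below on any fixed ball by the local limit theorem. Outside a large ball $\e^{-b_+|x|}$ is a subsolution, and the maximum principle applies.

For (b), consider $g'\mapsto\Lambda\|g'\|_2^2+\cE(g')-F(0,g'^2)+(\|g'\|_2^2-1)^2$. This functional is critical at $g$. By the first paragraph, its Hessian is at least $c\|w\|_{H^1}^2$ on a small ball of $L^2\cap L^{2p}$ around $Q_z$. That ball contains all competitors, since they satisfy $\|g'-Q_z\|_{2p}^2\le\delta_0$ and $\|g'-Q_z\|_2^2=2\langle Q_z-g',Q_z\rangle+o(1)$. Convergence in $L^\infty$ follows from \eqref{reg}.

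For (c), note that $U$ depends only on $a+u$ if $\eps=0$, which gives the first claim. In general, $(\bar g,\bar\Lambda)$ solves \eqref{EL} up to $O(\delta^\kappa)$. This gives the $H^1$-bound, and \eqref{reg} then gives the $L^\infty$-bound. The remaining bounds follow from \eqref{vest2}--\eqref{Fest}, since $\bar g$ is bounded.
\end{proof}

\subsection{Localisation}\label{sec-loc}

Let $\kappa_1\le1$ be an exponent for which Lemma~\ref{lem-I} and \eqref{Fest} hold. From now on,
\[
\delta=\eps^{\kappa_1/8},\qquad\sigma=\inf\{s\colon\|a_s-\tfrac sN\bar g^2\|_p\ge\delta\},\qquad\iota=\e^{-cN\sqrt\eps}.
\]
We have $N\sqrt\eps\ge c\sqrt N$ and $N\sqrt\eps\ge c\Sigma/\sqrt\eps$. So $\iota$ absorbs powers of $N$ and factors $\e^{C\Sigma}$, at the cost of decreasing $c$. With $g$ solving \eqref{EL}, define
\[
\Psi(\tau,a)=F(a,\tau g^2)-\tau\cE(g),\qquad\Psi_s=\Psi(1-s/N,a_s)\quad\text{for }s\le\sigma\wedge N.
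\]
Then $\Psi_N=F(a_N)$ and $\Psi_0=\rho_z(\eps)=\rho_z(0)+O(\eps^{\kappa_1})$.

\begin{lemma}\label{lem-loc}
{\rm(a)} For every $\delta'>0$ there is $c'>0$ such that, for small $h$ and $\eps$,
\[
\E_0\big[\e^{N\|a_N\|_p};\ \inf_z\|\ba-\ba^{Q_z}\|\ge\delta'\big]\le\e^{N(\rho-c')}.
\]
{\rm(b)} For every $x$,
\[
\E_x\big[\e^{NF(a_N)};\ \delta\le\|\ba-\ba^{\bar g}\|\le\delta_1\big]+\E_x\big[\e^{N\Psi_\sigma};\ \sigma\le N\big]\le\iota\,\e^{N\Psi_0}.
\]
\end{lemma}

\begin{proof}
Let $\bg$ be a control such that $\mu=a_N^\bg$ satisfies $\|\mu-Q_z^2\|_p\le\delta_0$. Put $D=\rho_z(0)-F(\mu)+\cE(\bg)$. By convexity $\cE(\bg)\ge\cE(\sqrt\mu)$, so Lemma~\ref{lem-sol}(b) gives $D\ge c\|\mu-\bar g^2\|_p^2$. The functional $F$ is $L^p$-Lipschitz on probability densities. By the coercivity of $H_z$, and since $g_s\ge0$,
\[
\frac cN\int_0^N\|g_s-\bar g\|_{H^1}^2\d s\le\frac1N\int_0^N\langle g_s,H_zg_s\rangle\d s=D+F(\mu)-F(\bar g^2)-\langle\bar U,\mu-\bar g^2\rangle\le D+C\sqrt D.
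\]
Hence
\begin{equation}\label{stab}
D\ge c\min\{1,\|\ba^\bg-\ba^{\bar g}\|^4\}.
\end{equation}

By Lemma~\ref{lem-cont}(a) and \eqref{stab}, a control with $\inf_z\|\ba^\bg-\ba^{Q_z}\|\ge\delta'/2$ satisfies $\|a_N^\bg\|_p-\cE(\bg)\le\rho-2c'$. For any other control this quantity is at most $\rho+o(1)$, and $\|\ba-\ba^\bg\|\ge\delta'/2$ on the event in (a). If $K_*\ge2$ and $c'<\delta'/4$, it follows that $\|a_N\|_p\le\rho-2c'+\cI(\ba)$ on that event. Lemma~\ref{lem-I} gives (a).

Next let $\ba$ be any path that ends in a probability density and satisfies $\delta\le\|\ba-\ba^{\bar g}\|\le\delta_1$. We claim that, if $K_*$ is large enough,
\begin{equation}\label{stab2}
F(a_N)\le\rho_z(0)-c\delta^4+\cI(\ba).
\end{equation}
Given a control $\bg$, put $l=\|\ba-\ba^\bg\|$. If $l\le\delta/2$, use \eqref{stab} and the Lipschitz property of $F$. If $\delta/2<l\le\delta_1$, use $D\ge0$; the term $K_*l$ supplies the gain. If $l>\delta_1$, then $F(a_N)\le C\le K_*l-1$. This proves \eqref{stab2}. Since $\delta^4=\eps^{\kappa_1/2}$, Lemma~\ref{lem-I} now bounds the first term in (b).

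For the second term, let $\tau$ and $g$ be the values at time $\sigma$. Let $\tilde\ba$ equal $\ba$ up to time $\sigma$, and put $\tilde a_s=a_\sigma+\frac{s-\sigma}Ng^2$ afterwards. By Lemma~\ref{lem-sol}(c), \eqref{stab2} applies to $\tilde\ba$. Moreover $\cI(\tilde\ba)\le\cI(\ba)+\tau\cE(g)$. With \eqref{Fest} we get $\Psi_\sigma\le\Psi_0-c\delta^4+\cI(\ba)$, and we conclude as before.
\end{proof}

\subsection{The approximate martingale}\label{sec-mart}

Let $\partial_x$ denote the derivative with respect to $a$ in the direction $\delta_x$. By \eqref{EL} and \eqref{key},
\[
\partial_\tau\Psi=\Lambda,\qquad\partial_x\Psi=U(x)-\eps\beta v_a(x).
\]
A subscript $s$ will indicate evaluation at $(\tau,a)=(1-s/N,a_s)$. For $s<\sigma\wedge N$ we have
\begin{equation}\label{Psidot}
N\tfrac{\rm d}{{\rm d}s}\Psi_s=(U-\eps\beta v_a-\Lambda)_s(X_s)\ge-C,
\end{equation}
where the inequality holds because $f_a\ge0$. Since $Ag=(\Lambda-U)g$ and $N\eps=G$, Dynkin's formula shows that
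\begin{equation}\label{mart}
\e^{N\Psi_s}g_s(X_s)-\frac1N\int_0^s\e^{N\Psi_{s'}}r_{s'}(X_{s'})\d s'
\end{equation}
is a martingale up to time $\sigma\wedge N$, where $r(x)=(\partial_x-\partial_\tau)g(x)-G\beta v_a(x)g(x)$.

Let $\cR w$ be the first component of $\cM^{-1}(w,0)$, and put $\Delta(x)=\cR(x,x)-G$. Differentiating \eqref{EL} gives $(\partial_x-\partial_\tau)g=\cR(g\,\partial_xU-gBg^2)$, where $\partial_xU$ is taken at fixed $u$. Thus
\begin{equation}\label{r}
r(x)=\beta v_a(x)g(x)\Delta(x)-\frac{\beta f_a(x)}{qP}\cR(vg)(x)-\zeta(x)\cdot\cR(\zeta g)(x)-\cR(gBg^2)(x).
\end{equation}
Let $\bar r_\tau$ be the right-hand side formed from the barred quantities, with $\bar\Delta(x)=\bar\cR(x,x)-G$.

To compare $r$ with $\bar r_\tau$, put
\[
\omega(x)=\min\{\e^{b_-|x|},N\},\qquad\varsigma_\tau=\max\{1,(\tau+\eps)^{p-2}\},\qquad\Xi(x)=(|x|+h)^{-e_0}\e^{-c_0|x|},
\]
with $c_0$ small. Then $\Xi$ is bounded in $L^1\cap L^p$, and $\int\Xi^2\le C\Sigma$. For $Y\ge0$ write
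\[
Y^\sharp=Y+(\Sigma^{-1}\Xi^2*Y)^{\max\{1,p-1\}}.
\]
By Young's inequality, using $\|\Xi^2\|_{p/2}\le C$ if $p>2$,
\begin{equation}\label{sharp}
\|Y^\sharp\|_q\le C\|Y\|_q\ \text{ if }\|Y\|_q\le C,\qquad\|Y^\sharp\|_*\le C\ \text{ if }\|Y\|_*\le C.
\end{equation}

\begin{lemma}\label{lem-r}
In the setting of Lemma~\ref{lem-sol}(c) with $\eps=G/N$, let $R=c_1\log(1/\delta)$ with $c_1$ small. Then
\[
|\bar r_\tau(x)|\le C\Sigma\,\e^{(b_--c)|x|},\qquad|r-\bar r_\tau\1_{\{|x|\le R\}}|\le C\delta^\kappa\,\Sigma\,\varsigma_\tau\,\omega\,Y^\sharp.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the resolvent.} Let $\cX=L^2\cap L^\infty$ and $\cY=H^{-1}\cap(L^q+L^\infty)$, so that $\|W'w\|_\cY\le C\|W'\|_*\|w\|_\cX$. By coercivity and \eqref{reg}, $\cM^{-1}$ is bounded from $\cY\times\R$ to $\cX\times\R$. By Lemma~\ref{lem-sol}(c), $\cM-\bar\cM$ is $O(\delta^\kappa)$ in the opposite direction. Hence $\cR-\bar\cR$ is $O(\delta^\kappa)$ from $\cY$ to $\cX$.

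Fix $x$, and put $k_0=\cG\delta_x$ and $k_{j+1}=\cG(Wk_j)$. By H\"older's inequality and \eqref{green}, each step lowers the order of the singularity at $x$ by at least $\frac12(d/p-e_0)$, until the singularity disappears. Exponential decay is retained, at a smaller rate. So there is $n=n(d,p)$ such that $\|k_n\|_\cX\le C$ and $|k_j|\le C\Xi(\cdot-x)$ for $j\le n$. With $k=k_0+\dots+k_n$,
\[
\cM^{-1}(\delta_x,0)=(k,0)+\cM^{-1}\big(Wk_n-\cF k,\,-\langle g,k\rangle\big),
\]
and the last term is bounded in $\cX\times\R$. In particular,
\begin{equation}\label{kernel}
|\cR\delta_x|\le C\Xi(\cdot-x)+w_x\qquad\text{with }\|w_x\|_\cX\le C.
\end{equation}
Since $k_0(x)=G$, we also obtain the first two of the bounds
\begin{equation}\label{Delta}
|\bar\Delta|\le C\Sigma,\qquad|\Delta|\le C(1+\Xi^2*Y),\qquad|\Delta-\bar\Delta|\le C\delta^\kappa(1+\Xi^2*Y).
\end{equation}
For the third, the symmetry of $\cM$ gives
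\[
\Delta(x)-\bar\Delta(x)=\big\langle\cM^{-1}(\delta_x,0),(\bar\cM-\cM)\bar\cM^{-1}(\delta_x,0)\big\rangle .
\]
The part containing $W-\bar W$ is bounded using \eqref{kernel} and Lemma~\ref{lem-sol}(c). The finite-rank parts are $O(\delta^\kappa)$.

\emph{Step 2: the factors $v_a$ and $v_u$.} Let $e_1=(p-2)_+/(p-1)<1$. We claim that
\begin{equation}\label{crude}
v_ag\le C\varsigma_\tau\,\omega^{1-c}\,Y^{e_1},\qquad v_ug^2\le C\varsigma_\tau\,\e^{-c|x|}\,Y^{e_1}.
\end{equation}
For $p\ge2$ this follows from $y^{p-2}\le CY^{e_1}$. For $p<2$ we have both $y^{p-2}\le C\varsigma_\tau g^{2p-4}$ and $y^{p-2}\le\eps^{p-2}\le CN^{2-p}$. Now use \eqref{decay} and $(3-2p)b_+<b_-$. Similarly, $\bar v_a\bar g\le C\e^{(b_--c)|x|}$ and $\bar v_u\bar g^2\le C\e^{-c|x|}$. With Step~1 this gives the bound on $\bar r_\tau$.

Next we show that
\begin{equation}\label{fine}
|v_ag-\bar v_a\bar g|\le C\delta^\kappa\varsigma_\tau\omega Y\quad\text{on }\{|x|\le R\},\qquad|v_ug^2-\bar v_u\bar g^2|\le C\delta^\kappa\varsigma_\tau Y\quad\text{everywhere}.
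\end{equation}
There are three cases.
\begin{itemize}
\item If $|x|>R$, use the factor $\e^{-c|x|}$ in \eqref{crude}.
\item If $|x|\le R$ and $|a-\bar a|>\sqrt\delta$, then $Y^{e_1}\le\delta^\kappa Y$, and \eqref{crude} and its barred version suffice.
\item Otherwise $|y-\bar g^2|\le C\delta^\kappa$ and $\bar g\ge c\delta^{b_+c_1}$. For $c_1$ small the claim follows from \eqref{vest}.
\end{itemize}

\emph{Step 3: conclusion.} By Young's inequality, $Y^{e_1}(1+\Xi^2*Y)\le C\Sigma Y^\sharp$. On $\{|x|\le R\}$, the first term of \eqref{r} is therefore handled by \eqref{Delta}--\eqref{fine}. The other three terms differ from their barred versions by at most $C\delta^\kappa\varsigma_\tau Y$. This follows from Step~1, \eqref{key}, \eqref{fine} and Lemma~\ref{lem-sol}(c). On $\{|x|>R\}$ we have $|r|\le C\Sigma\varsigma_\tau\omega^{1-c}Y^\sharp$ and $\omega^{-c}\le C\delta^\kappa$.
\end{proof}

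The barred error term can be integrated exactly. We have $\bar\cK=H_z-\tau\cB_{\bar g}$, and the range of $\bar\cR$ is orthogonal to $\bar g$. So \eqref{r} gives
\[
\langle\bar g,\bar r_\tau\rangle=\tfrac12\operatorname{Tr}(\bar\cR\cB_{\bar g})-(p-1)G\int V_{\bar g}.
\]
Here $\cB_{\bar g}$ is of trace class by \eqref{decay}, and $\operatorname{Tr}(\bar\cR\cB_{\bar g})=-\partial_\tau\log\det(1-\tau H_z^{-1}\cB_{\bar g})$. Therefore
\begin{equation}\label{Kz2}
K_z=\frac{\cJ_z(\bar g^2)}{(2\pi)^{d/2}}\Big(\int\bar g\Big)^2\exp\int_0^1\langle\bar g,\bar r_\tau\rangle\d\tau .
\end{equation}

\subsection{Proof of (\ref{main1})}\label{sec-i}

To evaluate the drift in \eqref{mart}, we compare the weighted law of $X_s$ with the semigroup $\cT_s=\e^{-sH_z}$. For a weight $\psi$, put $\|\nu\|_\psi=\int\psi|\nu|$.

\begin{lemma}\label{lem-gap}
If $\log\psi$ is $b_-$-Lipschitz and $\psi(0)=1$, then $\|\cT_s\nu-\langle\nu,\bar g\rangle\bar g\|_\psi\le C\e^{-cs}\|\nu\|_\psi$ for all $s\ge0$.
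\end{lemma}

\begin{proof}
Let $U'$ be the restriction of the bounded, decaying function $\bar U$ to a large ball, and let $\cT^0_s=\e^{-s(H_z+U')}$. Since $b_-^2/2<\rho$, \eqref{displ} shows that $\cT_s^0$ has norm at most $C\e^{-cs}$ for $\|\cdot\|_\psi$. By Duhamel's formula,
\[
\cT_s=\cT^0_s+\int_0^s\cT^0_{s_1}U'\cT^0_{s-s_1}\d s_1+\iint_{s_1+s_2\le s}\cT^0_{s_1}\,(U'\cT_{s-s_1-s_2}U')\,\cT^0_{s_2}\d s_1\d s_2.
\]
The operator $U'\cT_sU'$ is bounded and converges exponentially fast in this operator norm. Indeed, $U'$ has bounded support, $\cT_1$ is bounded from $L^1$ to $L^2$, and $H_z$ has a spectral gap. So $\cT_s$ converges exponentially fast too, and the limit is its $L^2$-limit $\bar g\otimes\bar g$.
\end{proof}

Taking $s=0$, $\nu=\delta_x$ and $\psi=\e^{\pm b_-|x|}$, we get
\begin{equation}\label{gbar}
\bar g\le C\e^{-b_-|x|},\qquad\int\bar g\,\e^{b_-|x|}\le C.
\end{equation}
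Together with Lemma~\ref{lem-r} and \eqref{Kz2}, this shows that $\log K_z=O(\Sigma)$.

\begin{prop}\label{prop}
We have
\[
\int\E_x\big[\e^{NF(a_N)};\sigma>N\big]\d x=\e^{N\rho_z(\eps)}\Big(\int\bar g\Big)^2\exp\Big\{\int_0^1\langle\bar g,\bar r_\tau\rangle\d\tau+O(\Sigma\eps^\kappa)\Big\}.
\]
\end{prop}

\begin{proof}
A path with $\|\ba-\ba^{\bar g}\|\le\delta_1$ visits a fixed ball. By Cauchy--Schwarz, \eqref{displ} and Lemma~\ref{lem-I}, for $C_1$ large,
\begin{equation}\label{far}
\int_{|x|>C_1N}\E_x\big[\e^{N\|a_N\|_p};\ \|\ba-\ba^{\bar g}\|\le\delta_1\big]\d x\le\e^{-N}.
\end{equation}
So we only consider starting points with $|x|\le C_1N$.

Write $N=k_*T$ with an integer $k_*$, where $T$ is bounded and so large that $C\e^{-cT}\le\frac14$ in Lemma~\ref{lem-gap}. Put $s_k=kT$ and $\varpi_k=\Sigma\varsigma_{1-s_k/N}/N$. Fix $\eta=\delta^\kappa$, with $\kappa$ small enough for all the preceding estimates and for
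\begin{equation}\label{rates}
\varpi_k\le C\eta,\qquad\sum_k\varpi_k\le C\Sigma.
\end{equation}
For a set $I$ of starting points, define a function $\nu_k\ge0$ and a number $\Phi_k$ by
\begin{align*}
\langle\nu_k,w\rangle&=\int_I\E_x\big[\e^{N(\Psi_{s_k}-\Psi_0)}w(X_{s_k});\sigma>s_k\big]\d x,\\
\Phi_k&=\int_I\E_x\big[\e^{N(\Psi_{s_k}-\Psi_0)}g_{s_k}(X_{s_k});\sigma>s_k\big]\d x.
\end{align*}
By Lemma~\ref{lem-sol}(c), $|\Phi_k-\langle\nu_k,\bar g\rangle|\le C\eta\|\nu_k\|_\omega$.

\emph{Step 1: one time step.} Condition on the path up to time $s_k<\sigma$. Put $s'=s_{k+1}\wedge\sigma$ and $\hat a=(a_{s'}-a_{s_k})/\delta$, so that $\|\hat a\|_p\le3$. Local times increase, so $Y_s\le C(Y_{s_k}+\hat a^{p-1})$ for $s\in[s_k,s']$. By \eqref{sharp} and H\"older's inequality,
\[
\Theta:=\int_{s_k}^{s'}Y_s^\sharp(X_s)\d s\le C\int_{s_k}^{s_{k+1}}Y^\sharp_{s_k}(X_s)\d s+CN\delta\|\hat a\|_p^p.
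\]
Lemma~\ref{lem-K} with $M=3N\delta\ge G$ shows that $\Theta$ has bounded conditional exponential moments of any fixed order. So does the maximal displacement of $X$ during the step. By \eqref{Psidot} and Lemma~\ref{lem-sol}(c), for $s\in[s_k,s']$,
\begin{equation}\label{freeze}
N(\Psi_s-\Psi_{s_k})=\int_{s_k}^s(\bar U-\bar\Lambda)(X_r)\d r+O(\eta\Theta).
\end{equation}
H\"older's inequality now gives
\begin{equation}\label{nustep}
\nu_{k+1}=\cT_T\nu_k+\nu_k'-\nu_k'',\qquad\|\nu_k'\|_\omega\le C\eta\|\nu_k\|_\omega,\qquad\nu_k''\ge0,\quad\|\nu''_k\|_\omega\le\iota.
\end{equation}
Here $\nu_k'$ comes from the error in \eqref{freeze}, and its bound also holds with the weight $\omega_-=\e^{-b_-|x|}$. The term $\nu_k''$ is the contribution of the paths with $s_k<\sigma\le s_{k+1}$ to $\cT_T\nu_k$. It is bounded by Lemma~\ref{lem-loc}(b), since $\omega\le N$ and $N\Psi_{s_k}\le N\Psi_\sigma+C$.

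Next apply optional stopping to \eqref{mart} between $s_k$ and $s'$. We replace $r_s$ by means of Lemma~\ref{lem-r}, use \eqref{freeze}, and bound the stopped paths as above. With $\tau=1-(s_k+s)/N$, this yields
\[
\Phi_{k+1}-\Phi_k=\frac1N\int_0^T\big\langle\cT_s\nu_k,\bar r_\tau\1_{\{|x|\le R\}}\big\rangle\d s+O\big(\eta\varpi_k\|\nu_k\|_\omega+\iota\big).
\]
Put $D_k=\|\nu_k-\Phi_k\bar g\|_\omega$. Let $\chi_k=O(\Sigma/N)$ be the integral of $\langle\bar g,\bar r_\tau\rangle$ over $\tau\in[1-s_{k+1}/N,1-s_k/N]$. Using Lemma~\ref{lem-gap}, and removing the cut-off at $R$ by \eqref{gbar}, we arrive at
\begin{equation}\label{rec}
\begin{aligned}
D_{k+1}&\le\tfrac13D_k+C\eta\Phi_k+C\iota,\\
\Phi_{k+1}&=(1+\chi_k)\Phi_k+O\big(\varpi_k(\eta\Phi_k+D_k)+\iota\big).
\end{aligned}
\end{equation}

\emph{Step 2: distant starting points.} Consider a single starting point, that is, $\nu_0=\delta_x$. Drop $\nu_k''$ from \eqref{nustep} and iterate. The operators $\cT_s$ are positive and uniformly bounded, so Gronwall's lemma gives $\|\nu_k\|_{\omega_-}\le C\e^{C\eta k-b_-|x|}$. By Lemma~\ref{lem-gap} and \eqref{gbar}, we also have $\|\nu_{k+1}\|_\omega\le\frac13\|\nu_k\|_\omega+C\|\nu_k\|_{\omega_-}$. Therefore
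\begin{equation}\label{single}
\|\nu_k\|_\omega\le3^{-k}\omega(x)+C\e^{C\eta k-b_-|x|}.
\end{equation}

From now on, define $\nu_k$ and $\Phi_k$ with the growing set $I_k=\{x\colon b_-|x|\le k/3\}$. By \eqref{single}, the recursion \eqref{rec} then holds with $\iota$ replaced by $\iota_k=\iota+C\e^{-ck}$. The starting points outside $I_{k_*}$ contribute at most $\e^{-cN}$ to the final mass.

Let $k_1=\lceil\log(1/\eta)\rceil$. We have $\|\1_{I_{k_1}}\|_\omega\le C\eta^{-1/2}$. Apply \eqref{nustep} $k_1$ times with the fixed set $I_{k_1}$, and then use Lemma~\ref{lem-gap}. This gives
\[
\Phi_{k_1}=\int\bar g+O(\eta^c),\qquad D_{k_1}=O(\eta^c).
\]

\emph{Step 3: iteration.} We show by induction on $k\ge k_1$ that
\[
\varrho_k:=D_k/\Phi_k\le1,\qquad\Phi_k\ge\tfrac12\Phi_{k_1}\exp\Big\{-C_2\sum_{j<k}\varpi_j\Big\},
\]
where $C_2$ depends only on the constants in \eqref{rec}. Suppose this holds up to $k$. The sum in the exponent is at most $C\min\{\eta k,\Sigma\}$, by \eqref{rates}. So the numbers $\iota_j'=\iota_j/\Phi_j$ satisfy $\sum_{j=k_1}^k\iota_j'\le C\eta^c$. For $k_1\le j\le k$, \eqref{rec} gives
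\[
\varrho_{j+1}\le\tfrac12\varrho_j+C(\eta+\iota_j'),\qquad\frac{\Phi_{j+1}}{\Phi_j}=1+\chi_j+O\big(\varpi_j(\eta+\varrho_j)+\iota'_j\big).
\]
This closes the induction and shows that $\varrho_k\le C\eta^c$ throughout. Multiplying the ratios, we get
\[
\log\Phi_{k_*}=\log\int\bar g+\int_0^1\langle\bar g,\bar r_\tau\rangle\d\tau+O(\Sigma\eta^c).
\]
Finally, $\int\nu_{k_*}=\Phi_{k_*}(\int\bar g+O(\eta^c))$ and $\Psi_N=F(a_N)$. The proposition follows.
\end{proof}

It remains to integrate over the centre. Let $\delta_2\le\delta_1/2$ be a small constant, and put
\[
\cZ=\{z\in\R^d\colon\|\ba-\ba^{Q_z}\|\le\delta_2\},\qquad\Upsilon=\Big(\frac N{2\pi}\Big)^{d/2}\int_\cZ\e^{-N|m_z(a_N)|^2/2}\cJ_z(a_N)\d z.
\]
If $\cZ$ is not empty, it lies in a small ball on which the derivative of $z\mapsto-m_z(a_N)$ is within $b/2$ of $b\,\mathrm{Id}$. This map is then injective, and a change of variables gives $0\le\Upsilon\le1$.

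Suppose that $\|\ba-\ba^{Q_{z_0}}\|\le\delta'$ for some $z_0$, where the constant $\delta'$ is much smaller than $\delta_2$. Then $\cZ$ contains the ball of radius $c\delta_2$ around $z_0$, and $|m_{z_0}(a_N)|\le C\delta'$. So the image of $\cZ$ contains a fixed ball around $0$, and $\Upsilon\ge1-\e^{-cN}$. By Lemma~\ref{lem-loc}(a),
\[
Z=(1+O(\e^{-cN}))\,\E_0\big[\e^{N\|a_N\|_p}\Upsilon\big]+O(\e^{N(\rho-c)}).
\]
By invariance under lattice translations,
\[
\E_0\big[\e^{N\|a_N\|_p}\Upsilon\big]=\Big(\frac N{2\pi}\Big)^{d/2}h^{-d}\int_{[0,h]^d}\int\E_x\big[\e^{NF(a_N)}\cJ_z(a_N);\ z\in\cZ\big]\d x\d z.
\]
For each $z$, Lemma~\ref{lem-loc}(b) and \eqref{far} allow us to replace $\{z\in\cZ\}$ by its subset $\{\sigma>N\}$, with an error of at most $\iota\,\e^{N\rho_z(\eps)}$. On this subset $\cJ_z(a_N)=\cJ_z(g_z^2)(1+O(\delta))$. Now apply Proposition~\ref{prop} and \eqref{Kz2}. All the additive errors are $O(\eps)$ relative to the main term, since $\log K_z=O(\Sigma)$ and $\rho_z(\eps)\to\rho$ as $h,\eps\to0$. This proves \eqref{main1}.\qed

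\subsection{Proof of Theorem~\ref{main}(ii)}\label{sec-ii}

\emph{Proof of (a).} We first show that
\begin{equation}\label{maxz}
N\max_z\rho_z(\eps)=t\rr(t,\theta),\qquad N\max_z\rho_z(0)=t\rd(\theta).
\end{equation}
Dropping the penalty in \eqref{rhoz} and rescaling gives ``$\le$''. Conversely, by \eqref{Fest} and Lemma~\ref{lem-cont}(a), a rescaled near-maximiser $g$ for the right-hand side is close to some $Q_{z_0}$. As above, there is then a $z$ near $z_0$ with $m_z(g^2)=0$. This gives ``$\ge$''.

Now let $g$ be the maximiser in \eqref{rhoz}, and let $m=m_z(g^2)$. We claim that
\begin{equation}\label{msmall}
|m|\le C_kh^{2k}\qquad\text{for every }k.
\end{equation}
Using $g$ as a competitor for nearby centres, we see from \eqref{msmall} that the periodic function $z\mapsto\rho_z(\eps)$ has Lipschitz constant $O(h^{2k})$. If $\theta\le t^{-c}$, then $N$ is at most a power of $1/h$. So (a) follows from \eqref{main1}, \eqref{maxz} and \eqref{msmall}.

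To prove \eqref{msmall}, put $\cN(x)=f(0,x^2)/(2p)$. Then \eqref{EL} reads
\begin{equation}\label{EL2}
(\Lambda-A)g=\beta\cN'(g)-(m\cdot\zeta)g.
\end{equation}
By \eqref{shift}, $\partial_u^jv(0,u)$ is a multiple of $\E\xi_{j+1}^{p-1-j}$, which is $O((u+\eps)^{p-1-j})$. Hence $|\cN^{(j)}(x)|\le C_jx^{2-j}$ for $0<x\le C$.

The potential $U$ is now bounded, so $g$, $\e^Ag$ and $\e^{2A}g$ are comparable. The parabolic Harnack inequality for the simple random walk \cite{De99} gives $\e^Ag(y)\le C\e^{2A}g(x)$ for $|x-y|\le1$. Therefore $g(y)\le C\e^{C|x-y|}g(x)$ for all $x,y$.

We deduce by induction that the difference quotients satisfy $|\nabla^jg|\le C_jg$. If this holds up to order $j$, the discrete chain rule gives $|\nabla^j(Ug)|\le Cg$. For $|w|\le g$, the reverse Poincar\'e inequality for the translation-invariant semigroup $\e^{sA}$ gives
\[
|\nabla\e^{sA}w|\le Cs^{-1/2}(\e^{sA}w^2)^{1/2}\le Cs^{-1/2}\e^{Cs}g .
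\]
Writing $g=(\alpha-A)^{-1}((\alpha-\Lambda+U)g)$ with $\alpha$ large, we obtain order $j+1$.

Let $\mathsf D_i$ be the central difference approximation of $\partial_i$ on $2k+1$ points. It is antisymmetric and commutes with $A$. Near a site $x$, interpolate $g$ on these points by a polynomial; its derivatives there are $O(g(x))$. Taylor's formula for the composition of $\cN$ with this polynomial gives
\[
\cN'(g)\,\mathsf D_ig=\mathsf D_i[\cN(g)]+O(h^{2k}g^2).
\]
Test \eqref{EL2} against $\mathsf D_ig$. The left-hand side vanishes, and so does $\int\mathsf D_i[\cN(g)]$. We obtain $\sum_jm_j\int\zeta^jg\,\mathsf D_ig=O(h^{2k})$. By Lemma~\ref{lem-sol}(b), the matrix $(\int\zeta^jg\,\mathsf D_ig)_{i,j}$ tends to $-\frac b2\mathrm{Id}$. This proves \eqref{msmall}.

\medskip
\emph{Proof of (b).} Let $d\le3$ and $h\to0$. We pass to the limit in \eqref{Kz2}. Fix $\tau$, and let the site $x$ converge in $\R^d$. By \eqref{kernel}, the pair $(w,l)=\bar\cM^{-1}(\delta_x,0)$ is bounded in $L^2\times\R$. Every weak limit solves $\cK_\tau^*w+lQ=\delta_x$ and $\langle w,Q\rangle=0$ on $\R^d$. This system has only one solution, by the proof of Lemma~\ref{lem-cont}(b). So $(w,l)$ converges weakly. Moreover,
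\[
\bar\Delta(x)=\langle\cG\delta_x,\ \bar Ww-\bar\cF w-l\bar g\rangle,
\]
and $\cG\delta_x$ converges strongly in $L^2$, by the local limit theorem and \eqref{green}. The other terms of $\bar r_\tau(x)$ are pairings of $w$ with strongly convergent functions.

Hence $\bar r_\tau(x)$ converges to $r^*_\tau(x)$, the same expression formed on $\R^d$ from $Q$, in which $\bar\Delta$ is the diagonal of $\bar\cR-\cG$. By Lemma~\ref{lem-r}, \eqref{gbar} and dominated convergence, uniformly in $z$,
\begin{equation}\label{Cdp}
K_z\longrightarrow C_{d,p}:=\frac{b^d}{(2\pi)^{d/2}}\Big(\int_{\R^d}Q\Big)^2\exp\int_0^1\langle Q,r^*_\tau\rangle\d\tau\in(0,\infty).
\end{equation}
Since $\Sigma=1$, (b) follows from (a).

\medskip
\emph{Proof of (c).} The variable $\xi_0$ has mean $u$, variance $2\eps u$ and third central moment $6\eps^2u$. For $u\ge\eps$, Taylor's formula therefore gives $f(0,u)=u^p+p(p-1)\eps u^{p-1}+O(\eps^2u^{p-2})$. For $u\le\eps$ we have $f(0,u)\le Cu\eps^{p-1}$. In both cases, for bounded $u$,
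\[
f(0,u)=u^p+p(p-1)\eps u^{p-1}+O(\eps^{1+\kappa}u^\kappa).
\]
So, for every $g$ satisfying \eqref{decay},
\[
F(0,g^2)=F(g^2)+(p-1)\eps\int V_g+O(\eps^{1+\kappa}).
\]
Apply this to the maximisers for $\rho_z(\eps)$ and for $\rho_z(0)$. For both, $\int V_g\to\int_{\R^d}V_Q$. We get $\rho_z(\eps)=\rho_z(0)+(c_{d,p}+o(1))\eps$, uniformly in $z$. With \eqref{maxz} this is the first assertion of (c). For $d\ge2$ we have $\Sigma=o(G)$, so \eqref{second} follows from (a).\qed

\end{document}
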